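\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[An optimal ParaOpt algorithm]{An optimal ParaOpt algorithm, and the limits of time parallelization for non-diffusive problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
ParaOpt solves the coupled forward and backward equations of an optimal control problem in parallel in time, but its convergence theory requires diffusion or an accurate coarse propagator. We determine how fast a method of this kind can converge without either. Let $\delta$ bound the difference between the fine and coarse Jacobians, and let $1/\psi$ bound the inverse of the fine one. We construct a variant of ParaOpt that converges with the factor $\delta/(\delta+\psi)$ for every linear-quadratic problem and every coarse propagator. We prove, for $\delta+\psi\le1$, that no deterministic algorithm using the fine propagators as black boxes has a smaller worst-case factor, however many of them it calls in parallel. Tracking problems with wave-like dynamics can thus be solved in a number of iterations independent of the number $L$ of subintervals. With only a terminal cost this is impossible: for norm-preserving dynamics, the optimal number of iterations is asymptotically $\delta L$. The same threshold holds for initial value problems, where we also find the optimal decay of the error.
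\end{abstract}

\section{Introduction}

Parallelization in the time direction has been studied intensively since the parareal algorithm appeared in \cite{LMT}; see \cite{G50,GWZ} for surveys. Its record is uneven. For diffusive equations, the number of iterations is bounded independently of the number $L$ of subintervals. For wave propagation it grows with $L$, and little speedup remains. This has been explained for parareal and for multigrid reduction in time \cite{GV,Ruprecht,Southworth}, and remedies have been proposed, for example enriching the coarse propagator with earlier fine solutions \cite{GP} or projecting the iterates \cite{DM}. These analyses concern particular algorithms. They leave open whether some better combination of the same fine and coarse propagators would remove the difficulty.

Optimal control raises a second question. Gander, Kwok and Salomon \cite{GKS} introduced ParaOpt, which applies the parareal idea to the whole optimality system. They proved convergence for linear diffusive problems when the coarse step is small compared with the regularization parameter. They also observed good speedups for a non-diffusive example, attributed them to the coupled structure of the system, and left the analysis of non-diffusive problems open. The diffusive theory was extended to tracking objectives and other integrators in \cite{BSM}. In \cite{KST}, the convergence factor for linear-quadratic problems is shown to have the order of the Runge--Kutta method used, which gives convergence for sufficiently small coarse steps. There are also methods without a coarse propagator \cite{LL,NSAZ}, with recent results for parabolic \cite{LV} and transport equations \cite{BDHK}. One would like to know whether a two-level method can be made to converge when the coarse propagator is inaccurate, and whether control really makes non-diffusive dynamics easier to parallelize.

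We answer both questions for linear problems, among algorithms that reach the fine propagators only by calling them. We measure cost in \emph{rounds}, a round being a set of fine solves that can run at the same time. The answers depend on the coarse error $\delta$ on one subinterval and on a lower bound $\psi$ for the singular values of the fine Jacobian.
\begin{itemize}[leftmargin=*]
\item A variant of ParaOpt reduces the residual in $k$ rounds by the factor $2(\delta/(\delta+\psi))^k$, with no condition on the dynamics, the control operator or the size of $\delta$ (Theorem~\ref{thm:main}). It is scalable for stabilizable and detectable tracking problems, and it keeps its rate locally for nonlinear problems.
\item For $\delta+\psi\le1$, the factor $\delta/(\delta+\psi)$ cannot be improved by any deterministic algorithm (Theorem~\ref{thm:tracking}).
\item For non-expansive initial value problems, the smallest possible error after $k$ rounds is, up to powers of $L$, the tail of a binomial distribution with mean $\delta L$ (Theorem~\ref{thm:ivp}). For the terminal cost problem of \cite{GKS} with norm-preserving dynamics, $(1+o(1))\delta L$ rounds are necessary and sufficient (Theorem~\ref{thm:terminal}).
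\end{itemize}
For norm-preserving dynamics it is therefore the tracking term that makes scalability possible. The coupling of state and adjoint alone does not.

Several ingredients come from elsewhere. We shift the coarse operator as in shifted Laplace preconditioners \cite{EVO}, and use Chebyshev acceleration \cite{GolubVarga}. The step that makes the rate optimal is a Halmos dilation \cite{Halmos} of the coarse error, a device also used in quantum algorithms \cite{LC}. The lower bounds use Nemirovsky's method of choosing a basis in response to the algorithm \cite{Nem}, and Theorem~\ref{thm:terminal} is similar in spirit to the no-fast-forwarding theorem of \cite{BACS}. The closest results we know are in distributed optimization with similar local objectives, where the complexity has been determined up to constants or logarithms for strongly convex problems \cite{AS} and strongly monotone saddle point problems \cite{BSRG}. Here we assume only invertibility, obtain the exact factor, and realize the lower bounds by evolution problems.

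The plan is as follows. Section~\ref{Sec2} recalls ParaOpt, shows that it diverges for a simple oscillator, and presents the new iteration. Section~\ref{Sec3} contains its convergence analysis, Section~\ref{Sec4} the lower bounds, and Section~\ref{Sec5} our conclusions.

\section{A two-grid method for non-diffusive optimal control}\label{Sec2}

We minimize
$$
J(c)=\frac12\|y(T)-y_{target}\|^2+\int_0^T g(t,y(t))\,dt+\frac\alpha2\int_0^T\|c(t)\|^2\,dt
$$
subject to $\dot y=f(t,y)+Bc$ and $y(0)=y_{init}\in\R^n$. We fix $0=T_0<\dots<T_L=T$, and also allow other terminal costs and tracking terms at the times $T_\ell$. All norms are Euclidean norms or the induced operator norms.

As in \cite{GKS}, the unknowns $X=(Y,\Lambda)$ are the values $Y_\ell$ and $\Lambda_\ell$ of the state and the adjoint at $T_\ell$, $1\le\ell\le L$. Solving the optimality system on $[T_{\ell-1},T_\ell]$ with initial state $Y_{\ell-1}$ and final adjoint $\Lambda_\ell$ gives a final state $P_\ell(Y_{\ell-1},\Lambda_\ell)$ and an initial adjoint $Q_\ell(Y_{\ell-1},\Lambda_\ell)$. We call one such solve a \emph{fine solve}. The matching conditions $\F(X)=0$ are
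\begin{equation}\label{matching}
Q_{\ell+1}(Y_\ell,\Lambda_{\ell+1})-\Lambda_\ell=0,\qquad P_\ell(Y_{\ell-1},\Lambda_\ell)-Y_\ell=0,\qquad 1\le\ell\le L,
\end{equation}
where $Y_0=y_{init}$ and $Q_{L+1}$ is the gradient of the terminal cost.

The pair $(Q_\ell,P_\ell)$ is the gradient of the optimal value of the local problem with final cost $\langle\Lambda_\ell,y(T_\ell)\rangle$. For linear dynamics and convex quadratic costs, this value is convex in $Y_{\ell-1}$ and concave in $\Lambda_\ell$. Hence, up to constant terms,
$$
P_\ell=\Phi_\ell Y_{\ell-1}-W_\ell\Lambda_\ell,\qquad Q_\ell=C_\ell Y_{\ell-1}+\Phi_\ell^T\Lambda_\ell,
$$
with $W_\ell$ and $C_\ell$ symmetric positive semidefinite. The same is true when one first discretizes and then optimizes. Then \eqref{matching} becomes
\begin{equation}\label{system}
\J X=b,\qquad \J=\begin{pmatrix}C&-D^T\\-D&-W\end{pmatrix},
\end{equation}
where $C=\diag(C_2,\dots,C_{L+1})$, $W=\diag(W_1,\dots,W_L)$, and $(DY)_\ell=Y_\ell-\Phi_\ell Y_{\ell-1}$, with $Y_0$ replaced by $0$. We regard $b$ as given; computing it takes at most one round.

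The coarse propagators define a matrix $\J^G$ of the same form. We write $E=\J-\J^G$, and our only assumption is that
\begin{equation}\label{assumption}
\|E\|\le\delta,\qquad \|\J^{-1}\|\le1/\psi
\end{equation}
for two positive numbers $\delta$ and $\psi$. Up to a permutation, $E$ is block diagonal with one block for each subinterval, so $\delta$ is the coarse error on a single subinterval. A product with $E$ costs one fine solve on each subinterval, and these are independent.

ParaOpt is the iteration $\J^G(X^{k+1}-X^k)=b-\J X^k$. For $\delta<\psi$ its iteration matrix has norm at most $\delta/(\psi-\delta)$, which proves convergence if $\delta<\psi/2$. Without such a condition it can fail, even for an arbitrarily accurate coarse propagator.

\begin{proposition}\label{prop:div}
Let $n=2$, $C_{L+1}=I$, and $C_\ell=0$, $W_\ell=wI$ for $\ell\le L$ on both levels, with $w>0$. Let $\Phi_\ell=\Phi$ and $\Phi_\ell^G=\Phi^G$ be rotations with $\|\Phi-\Phi^G\|=\delta>0$. Then the spectral radius of $I-(\J^G)^{-1}\J$ is at least $(1-o(1))\,\delta\sqrt{L/(2\pi)}$ as $L\to\infty$.
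\end{proposition}

\begin{proof}
A number $\mu\ne0$ is an eigenvalue if and only if $\J^G+E/\mu$ is singular. We restrict to a common complex eigenvector of the rotations, with eigenvalues $\beta$ for $\Phi^G$ and $\beta(1+e)$ for $\Phi$. Then $|e|=\delta$ and $e+\bar e=-\delta^2$. A kernel vector satisfies
$$
Y_\ell=\beta(1+e/\mu)Y_{\ell-1}-w\Lambda_\ell,\qquad \Lambda_\ell=\bar\beta(1+\bar e/\mu)\Lambda_{\ell+1},\qquad \Lambda_L=Y_L,
$$
with $Y_0=0$. A non-zero solution therefore exists if
$$
1+w\sum_{j=0}^{L-1}z^j=0,\qquad z:=(1+e/\mu)(1+\bar e/\mu)=1-\frac{\delta^2}{\mu}+\frac{\delta^2}{\mu^2}.
$$
For $z=1+\zeta/L$, the left hand side divided by $L$ tends to $w(\exp\zeta-1)/\zeta$, locally uniformly. By Hurwitz's theorem there is a root $z=1+(2\pi i+o(1))/L$. The two corresponding values of $\mu$ solve $(z-1)\mu^2+\delta^2\mu-\delta^2=0$, so their product has modulus $\delta^2/|z-1|$.
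\end{proof}

We now define the new iteration. Set
\begin{equation}\label{parameters}
\rho=\frac{\delta}{\delta+\psi},\qquad \tau=\frac{1+\rho}{1+\rho^2},\qquad \Sh=(\J^G)^T\J^G+\delta(\delta+\psi)I,
\end{equation}
together with $\omega_0=1$ and $\omega_k=(1+\rho^2)(1+\rho^{2k})/(1+\rho^{2k+2})$ for $k\ge1$. Besides $X^k$, we store two vectors $V^k$ and $Z^k$ of the same size. Let $\Xi^k=(X^k,V^k,Z^k)$ and $\Xi^{-1}=\Xi^0=0$. For $k=0,1,\dots$, we carry out the following steps.
\begin{enumerate}[leftmargin=*]
\item Form $s^k=b-\J^GX^k-Z^k$, and compute $EX^k$ and $E^Ts^k$ in one round.
\item Solve the shifted coarse problem
\begin{equation}\label{coarse}
\Sh d^k=(\J^G)^T(b-\J^GX^k-EX^k)+E^Ts^k-\delta^2(X^k-V^k).
\end{equation}
\item With $\Theta^k=(d^k,\;X^k-V^k,\;EX^k-Z^k)$, update
\begin{equation}\label{update}
\Xi^{k+1}=\Xi^{k-1}+\omega_k\bigl(\Xi^k-\Xi^{k-1}+\tau\,\Theta^k\bigr).
\end{equation}
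\end{enumerate}
For optimality systems $E^T=E$, so an iteration needs two simultaneous fine solves on each subinterval. Moreover, with $\gamma^2=\delta(\delta+\psi)$ we have $\Sh^{-1}R=\gamma^{-1}\operatorname{Im}\bigl((\J^G-i\gamma I)^{-1}R\bigr)$ for real $R$. Thus \eqref{coarse} is the coarse system of ParaOpt with an imaginary shift, and it is solvable even if $\J^G$ is singular. We have kept the transposes because we will also apply the iteration to non-symmetric matrices.

\section{Convergence analysis}\label{Sec3}

Until Section~\ref{sec:scal}, $\J$ and $\J^G$ are arbitrary square matrices satisfying \eqref{assumption}. No constant depends on the dimension, and the proofs of this section also hold for bounded operators on a Hilbert space.

\subsection{An extended least squares problem}
The gradient of $\|\J X-b\|^2$ contains the term $E^TEX$, which takes two rounds to evaluate. We avoid this by introducing
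$$
H=(\delta^2I-E^TE)^{1/2}
$$
and minimizing, over pairs $(X,h)$,
\begin{equation}\label{LS}
\Psi(X,h)=\|\J X-b\|^2+\|HX-h\|^2.
\end{equation}
The minimum is zero, and is attained at $(X^*,HX^*)$ with $X^*=\J^{-1}b$. The matrix $H$ is used only in the analysis. We define the positive definite quadratic forms
$$
\fq(X,h)=\|\J X\|^2+\|HX-h\|^2,\qquad \fp(X,h)=\langle X,\Sh X\rangle+\|h\|^2,
$$
and denote by $\T$ the matrix of $\fq$ multiplied on the left by the inverse of the matrix of $\fp$. It is self-adjoint with respect to both forms.

\begin{lemma}\label{lem:error}
The errors $e^k=(X^k-X^*,\,HV^k-HX^*)$ satisfy
\begin{equation}\label{errorrec}
e^{k+1}=\omega_k(I-\tau\T)e^k+(1-\omega_k)e^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{update} and induction, $Z^k=EV^k$. At a point $(X,HV)$ we have $\frac12\nabla_h\Psi=H(V-X)$ and
\begin{align*}
\tfrac12\nabla_X\Psi&=(\J^G+E)^T(\J X-b)+(\delta^2I-E^TE)(X-V)\\
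&=(\J^G)^T(\J X-b)+E^T(\J^GX+EV-b)+\delta^2(X-V),
\end{align*}
since the two terms $E^TEX$ cancel. At $(X^k,HV^k)$, the last expression equals $-\Sh d^k$ by \eqref{coarse}. Hence $(d^k,H(X^k-V^k))=-\T e^k$, and \eqref{update} gives \eqref{errorrec}.
\end{proof}

\subsection{Convergence factor estimates}
We first locate the spectrum of $\T$.

\begin{lemma}\label{lem:spectrum}
We have
$$
\frac{(1-\rho)^2}{1+\rho}\,\fp\le\fq\le(1+\rho)\,\fp.
$$
\end{lemma}

\begin{proof}
Given $(X,h)$, let $\xi=(\J^GX,-h)$ and $\eta=(EX,HX)$. The definition of $H$ gives $\|\eta\|=\delta\|X\|$, and $\delta(\delta+\psi)=\delta^2/\rho$. Therefore
$$
\fq=\|\xi+\eta\|^2,\qquad \fp=\|\xi\|^2+\|\eta\|^2/\rho.
$$
The upper bound is the Cauchy--Schwarz inequality $(\|\xi\|+\|\eta\|)^2\le(1+\rho)\fp$. For the lower bound, $\sqrt{\fq}\ge\|\J X\|\ge\psi\|X\|$ implies
$$
\|\eta\|\le\frac\delta\psi\sqrt{\fq}=\frac{\rho}{1-\rho}\sqrt{\fq},\qquad
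\|\xi\|\le\sqrt{\fq}+\|\eta\|\le\frac{1}{1-\rho}\sqrt{\fq}.
$$
Inserting these into $\fp$ gives $\fp\le(1+\rho)(1-\rho)^{-2}\fq$.
\end{proof}

\begin{theorem}\label{thm:main}
Under assumption \eqref{assumption}, the iteration \eqref{parameters}--\eqref{update} satisfies, after $k$ rounds,
\begin{equation}\label{mainbound}
\|b-\J X^k\|\le2\Bigl(\frac{\delta}{\delta+\psi}\Bigr)^k\|b\|.
\end{equation}
In particular, $\lceil(1+\delta/\psi)\log(2/\varepsilon)\rceil$ rounds reduce the residual by the factor $\varepsilon\in(0,1)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spectrum}, the spectrum of $I-\tau\T$ lies in $[-\sigma,\sigma]$ with $\sigma=2\rho/(1+\rho^2)$. Let $\chi_k$ be the Chebyshev polynomial of degree $k$, so that $\chi_k(1/\sigma)=(\rho^k+\rho^{-k})/2$. For $k\ge1$ we have $\omega_k=2\chi_k(1/\sigma)/(\sigma\chi_{k+1}(1/\sigma))$. Comparing \eqref{errorrec} with the recurrence for $\chi_k$ gives
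$$
e^k=\frac{\chi_k\bigl((I-\tau\T)/\sigma\bigr)}{\chi_k(1/\sigma)}\,e^0.
$$
Since $\T$ is self-adjoint for $\fq$, it follows that $\fq(e^k)\le4\rho^{2k}\fq(e^0)$. Now $\fq(e^0)=\Psi(0,0)=\|b\|^2$ and $\fq(e^k)\ge\|b-\J X^k\|^2$, which proves \eqref{mainbound}. The last statement follows from $\log(1/\rho)\ge1-\rho$.
\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}[leftmargin=*]
\item (Unknown $\psi$) One can use the shift $\delta^2$ in $\Sh$ and minimize \eqref{LS} by preconditioned conjugate gradients. Each vector $h=HV$ is stored as $(V,EV)$, and $\langle HV,HV'\rangle=\delta^2\langle V,V'\rangle-\langle EV,EV'\rangle$, so an iteration still takes one round. The proof of Lemma~\ref{lem:spectrum} bounds the condition number by $4(1+\delta/\psi)^2$. The iteration count of Theorem~\ref{thm:main} is thus obtained without knowing $\psi$.
\item (Inexact coarse solves) If $\Sh$ is replaced by a matrix lying between $\Sh$ and $\nu\Sh$, the condition number grows by at most $\nu$. With conjugate gradients, the bound on the number of rounds grows by at most $\sqrt\nu$.
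\end{enumerate}

\subsection{Scalability}\label{sec:scal}
Since $\delta$ is a local quantity, the method is weakly scalable whenever $\psi$ can be chosen independently of $L$. The following estimate is a discrete form of a known argument, see \cite{GSS}.

\begin{lemma}\label{lem:psi}
Let $\J$ be given by \eqref{system}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $C\ge\psi I$ and $W\ge\psi I$, then $\|\J^{-1}\|\le1/\psi$.
\item Suppose that $D+W^{1/2}K_1$ and $D+K_2C^{1/2}$ have inverses of norm at most $\mu$, and that $K_1$, $K_2$, $W^{1/2}$, $C^{1/2}$ have norm at most $\nu$. Then $\|\J^{-1}\|\le2\mu+4\mu^2\nu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\J X=r=(r_1,r_2)$. Then
$$
t^2:=\langle Y,CY\rangle+\langle\Lambda,W\Lambda\rangle=\langle Y,r_1\rangle-\langle\Lambda,r_2\rangle\le\|X\|\,\|r\|,
$$
which proves (i). For (ii), we write
\begin{align*}
(D+K_2C^{1/2})Y&=-r_2-W\Lambda+K_2C^{1/2}Y,\\
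(D+W^{1/2}K_1)^T\Lambda&=-r_1+CY+K_1^TW^{1/2}\Lambda.
\end{align*}
This gives $\|X\|\le\mu\|r\|+2\mu\nu t\le\mu\|r\|+\frac12\|X\|+2\mu^2\nu^2\|r\|$. Thus the symmetric operator $\J$ is bounded below as claimed.
\end{proof}

\begin{corollary}\label{cor:scal}
Let $\Phi_\ell=\Phi$, $W_\ell=W_1$ and $C_\ell=C_1$ for $1\le\ell\le L$. Suppose that the problem is stabilizable and detectable, in the sense that $\Phi-W_1^{1/2}K$ and $\Phi-K'C_1^{1/2}$ have spectral radius less than one for some $K$ and $K'$. Then, for any fixed coarse propagator and terminal cost, \eqref{mainbound} holds with $\delta$ and $\psi$ independent of $L$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:psi}(ii) with $(K_1Y)_\ell=KY_{\ell-1}$ and $(K_2Y)_\ell=K'Y_{\ell-1}$. The two inverses are bounded by the sums of the norms of the powers of the two stable operators.
\end{proof}

As an example, let $\dot y=A(t)y+c$ with $A(t)$ skew-symmetric, as for discretized wave or Schr\"odinger equations. Take subintervals of length $\Delta T$ and the cost
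$$
\frac{\Delta T}{2}\sum_{\ell=1}^L\|y(T_\ell)-z_\ell\|^2+\frac\alpha2\int_0^T\|c\|^2\,dt.
$$
After dividing the adjoint by $\sqrt\alpha$, we have $C=W=(\Delta T/\sqrt\alpha)I$. If the coarse level uses the same $C$ and $W$, the number of rounds is at most
$$
\bigl\lceil(1+\delta\sqrt\alpha/\Delta T)\log(2/\varepsilon)\bigr\rceil,\qquad \delta=\max_\ell\|\Phi_\ell-\Phi_\ell^G\|.
$$
A non-expansive coarse propagator has $\delta\le2$, whatever its phase errors, so the bound is uniform in $T$ and in the spatial mesh. If $\delta\le\eta\Delta T$ for some $\eta$, however large, it is also uniform as $\Delta T\to0$.

\subsection{Nonlinear problems}
For nonlinear problems we use \eqref{parameters}--\eqref{update} as the inner solver of an inexact Newton method \cite{DES}, with $\J=\F'(X)$. The inner rounds then consist of linearized fine solves. Since $\F'$ is block tridiagonal in time, its Lipschitz constant is controlled by those of the local derivatives, independently of $L$.

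\begin{corollary}\label{cor:nonlinear}
Suppose that, in the closed ball of radius $4\|\F(X^0)\|/\psi$ around $X^0$, the Jacobian $\F'$ is $K$-Lipschitz and satisfies \eqref{assumption} together with its coarse approximation. If $\|\F(X^0)\|\le\psi^2/(6K)$, then for $0<\varepsilon<1$ a point with $\|\F(X)\|\le\varepsilon\|\F(X^0)\|$ is found in at most
$$
\frac{\log(1/\varepsilon)}{\log(1/\rho)}+\Bigl(2+\frac{\log6}{\log(1/\rho)}\Bigr)\bigl\lceil\log_2\log_2(2/\varepsilon)\bigr\rceil
$$
rounds.
\end{corollary}

\begin{proof}
Let $t_0=K\|\F(X^0)\|/\psi^2$, which we may assume to be positive, and $t_{j+1}=\max(3t_j^2,\varepsilon t_0)$. Since $3t_0\le1/2$, the value $\varepsilon t_0$ is reached after at most $\lceil\log_2\log_2(2/\varepsilon)\rceil$ steps, and before that $t_j\le2^{-j}t_0$. In Newton step $j$, we solve the linear system to relative residual $\eta_j=t_{j+1}/(3t_j)$.

Suppose that the current residual is at most $\psi^2t_j/K$. The step then has length at most $2\psi t_j/K$, so the iterates stay in the ball. By Taylor's formula, the next residual is at most $(\psi^2/K)(\eta_jt_j+2t_j^2)\le\psi^2t_{j+1}/K$. Step $j$ needs one round to evaluate $\F$ and, by Theorem~\ref{thm:main}, at most $1+\log(6t_j/t_{j+1})/\log(1/\rho)$ inner rounds. Summing over $j$ gives the result.
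\end{proof}

\section{Lower bounds}\label{Sec4}

\subsection{The class of algorithms}
An \emph{algorithm} is given the data of the problem, the numbers $\delta$ and $\psi$, and the coarse propagators in explicit form. It performs $k$ rounds, each with at most $N$ fine solves on any subintervals, and returns an approximation of $X^*$. The arguments of the fine solves, and the final answer, may be arbitrary deterministic functions of the information obtained so far. Work between rounds is free. This includes parareal, ParaOpt, their Krylov accelerations, and methods that learn a coarse propagator from earlier fine solves.

Some restriction on the dimension is needed, because $n$ fine solves on a subinterval reveal its propagator. Throughout this section, $N\ge1$ is arbitrary and the state dimension $n$ is even and at least $C_0(kN+L)$, for a sufficiently large absolute constant $C_0$.

Our examples depend on an orthogonal matrix $U$ of the following type. For orthonormal vectors $u_{-M},\dots,u_M$, we set $Uu_j=u_{j+1}$ for $j<M$ and $Uu_M=u_{-M}$, and let $U$ be the identity on their orthogonal complement.

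\begin{lemma}\label{lem:hide}
Let orthonormal vectors $u_j$, $|j|\le m$, be prescribed, and let $M>m+k$. Consider a deterministic procedure that submits vectors to $U$ and $U^T$ in $k$ rounds and then returns some vectors. Suppose that it submits and returns at most $N'$ vectors in total, in a space of dimension at least $N'+2M+1$. Then the remaining $u_j$ can be chosen so that every returned vector is orthogonal to all $u_j$ with $|j|>m+k$.
\end{lemma}

\begin{proof}
Once the vectors of round $i$ have been submitted, we choose $u_{m+i}$ and $u_{-m-i}$ orthonormal, and orthogonal to the earlier $u_j$ and to all vectors submitted so far. We answer a request for $U^{\pm1}v$ with
$$
v+\sum_{|j|<m+i}\langle v,u_j\rangle(u_{j\pm1}-u_j).
$$
At the end, we choose the remaining $u_j$ in the same way, and also orthogonal to the returned vectors. The dimension is large enough for all these choices. A vector submitted in round $i$ is orthogonal to every $u_j$ with $|j|\ge m+i$, so all answers agree with the final matrix $U$.
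\end{proof}

We use two families of propagators, the same on every subinterval. The first one, on $\R^n$, is
\begin{equation}\label{family1}
\Phi=(1-a)I+\delta U,\qquad \Phi^G=(1-a)I,\qquad \delta\le a\le1.
\end{equation}
The second one, on $\R^{n/2}\times\R^{n/2}$ and with $\kappa=\sqrt{1-\delta^2}$, is
\begin{equation}\label{family2}
\Phi=\begin{pmatrix}\kappa I&-\delta U^T\\ \delta U&\kappa I\end{pmatrix}\begin{pmatrix}\kappa I&\delta I\\-\delta I&\kappa I\end{pmatrix},\qquad
\Phi^G=\kappa\begin{pmatrix}\kappa I&\delta I\\-\delta I&\kappa I\end{pmatrix}.
\end{equation}
In both cases $\|\Phi\|\le1$, $\|\Phi-\Phi^G\|=\delta$, and $\Phi^G$ does not depend on $U$. Each factor of $\Phi$ in \eqref{family2} has the form $\kappa I+\delta\Omega$ with $\Omega^T=-\Omega$ and $\Omega^2=-I$, and hence equals $\exp(\Omega\arcsin\delta)$. So this $\Phi$ is the exact propagator of $\dot y=A(t)y$ for a piecewise constant skew-symmetric $A$. Multiplying out gives
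\begin{equation}\label{expanded}
\Phi-I=\delta\begin{pmatrix}\delta(U^T-I)&-\kappa(U^T-I)\\ \kappa(U-I)&\delta(U-I)\end{pmatrix},
\end{equation}
which is a staggered scheme for a one-dimensional wave equation, written in an unknown basis.

In our examples $C$ and $W$ do not depend on $U$, and are the same on both levels. A fine solve can then be simulated by at most four simultaneous products with $U$ or $U^T$. We always take $M=O(k+L)$, so Lemma~\ref{lem:hide} applies to every algorithm in our class.

\subsection{Tracking problems}

\begin{theorem}\label{thm:tracking}
Let $\delta,\psi>0$ with $\delta+\psi\le1$, and let $0<\varrho<\delta/(\delta+\psi)$. There are constants $c_0>0$ and $L_0$, depending only on $\delta$, $\psi$ and $\varrho$, with the following property. For every $k$, every $L\ge L_0(k+1)$ and every algorithm with $k$ rounds, there is a time-invariant tracking problem satisfying \eqref{assumption} for which the returned vector $\widehat X$ has
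\begin{equation}\label{lower}
\|b-\J\widehat X\|\ge c_0\,\varrho^k\|b\|.
\end{equation}
For $\varrho=\exp\bigl(-2\arsinh\frac{\psi}{2\delta}\bigr)$, the problem can be chosen with $\Phi$ orthogonal and $C=W=\psi I$.
\end{theorem}

\begin{proof}
For $0<w\le\psi$ and a unit vector $z$, we minimize
$$
\sum_{\ell=1}^L\Bigl(\frac w2\|Y_\ell-z\|^2+\frac1{2w}\|c_\ell\|^2\Bigr),\qquad Y_\ell=\Phi Y_{\ell-1}+c_\ell,\quad Y_0=0.
$$
Then $C=W=wI$, $b=(wz,\dots,wz,0,\dots,0)$ and $\|b\|=w\sqrt L$. Moreover,
$$
\J^2=\diag(w^2I+D^TD,\;w^2I+DD^T),
$$
and the singular values of $D$ lie between $1-\|\Phi\|$ and $2$. For the first statement we use \eqref{family1} with $a=\delta+\sqrt{\psi^2-w^2}$ and $z=u_0$. For the second we use \eqref{family2} with $w=\psi$ and $z=(u_0,0)$, and put $a=\delta$. In both cases $1-\|\Phi\|\ge a-\delta$ and $w^2+(a-\delta)^2=\psi^2$. Thus \eqref{assumption} holds, and $\|\J\|\le3$.

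We first compute the steady state $\bar X=(\bar Y,\bar\Lambda)$, which solves the same system on a single time level with $D$ replaced by $D_0=I-\Phi$. It satisfies $\|\bar X\|\le w/\psi\le1$ and $(w^2I+D_0^TD_0)\bar Y=w^2z$. Define $\varrho_w\in(0,1)$ by
\begin{equation}\label{rhow}
\varrho_w+\varrho_w^{-1}=2+\frac{\psi^2}{a\delta}.
\end{equation}
Then
$$
w^2I+D_0^TD_0=\psi^2I+a\delta(2I-U-U^T)=\frac{a\delta}{\varrho_w}(I-\varrho_wU)(I-\varrho_wU^T).
$$
For \eqref{family2} this holds on each of the two components, by \eqref{expanded} and $D_0^TD_0=2I-\Phi-\Phi^T$; below we work with the first component. Expanding the inverse in two geometric series, whose coefficients are all positive, we obtain
$$
\langle\bar Y,u_{k+1}\rangle\ge\theta:=\frac{w^2}{a\delta}\,\varrho_w^{k+2}.
$$

Next we compare $\bar X$ with the solution. The constant sequence $\bar X$ satisfies \eqref{system} except at $\ell=1$ and $\ell=L$, where the defects have norm at most one. Since $\J$ is block tridiagonal in time, the $j$-th term of
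$$
\J^{-1}=\frac19\sum_{j\ge0}\J\Bigl(I-\frac{\J^2}{9}\Bigr)^j
$$
has bandwidth $2j+1$, and its norm is at most $(1-\psi^2/9)^j$. Hence $\|X_\ell^*-\bar X\|\le c_1e^{-c_2L}$ for $L/3\le\ell\le2L/3$, with $c_1,c_2>0$ depending only on $\psi$. If $L_0$ is large enough and $L\ge L_0(k+1)$, we thus have $\langle Y_\ell^*,u_{k+1}\rangle\ge\theta/2$ for at least $L/4$ indices $\ell$.

By Lemma~\ref{lem:hide} with $m=0$ and $M=k+1$, we can choose $U$ so that all returned states are orthogonal to $u_{k+1}$. It follows that
$$
\|b-\J\widehat X\|\ge\psi\|\widehat X-X^*\|\ge\frac{\psi\theta\sqrt L}{4}=\frac{\psi w\varrho_w^2}{4a\delta}\,\varrho_w^k\,\|b\|.
$$
For \eqref{family2}, equation \eqref{rhow} gives the stated value of $\varrho$. For \eqref{family1}, $a\to\delta+\psi$ as $w\to0$, so \eqref{rhow} gives $\varrho_w\to\delta/(\delta+\psi)$. It suffices to fix $w$ with $\varrho_w\ge\varrho$.
\end{proof}

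Define the convergence factor of a method as the upper limit, as $k\to\infty$, of the $k$-th root of its largest relative residual after $k$ rounds, taken over all $L$, all $n$ and all problems \eqref{system} satisfying \eqref{assumption}. The number of fine solves in a round may depend on $k$ and $L$, but not on $n$. Theorems~\ref{thm:main} and~\ref{thm:tracking} then combine as follows.

\begin{corollary}\label{cor:minimax}
For $\delta+\psi\le1$, the smallest possible convergence factor is $\delta/(\delta+\psi)$, and it is attained by \eqref{parameters}--\eqref{update}.
\end{corollary}

Knowing that the dynamics preserve the norm helps little. The ratio of the two exponents $2\arsinh\frac{\psi}{2\delta}$ and $\log(1+\psi/\delta)$ is at most $2$, and it tends to $1$ as $\psi/\delta\to0$.

\subsection{Initial value problems}
We now consider the setting of the parareal algorithm,
\begin{equation}\label{ivp}
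Y_\ell=\Phi_\ell Y_{\ell-1},\quad Y_0=y_{init},\qquad \|\Phi_\ell\|\le1,\quad\|\Phi_\ell-\Phi_\ell^G\|\le\delta<1,
\end{equation}
where a fine solve may apply both $\Phi_\ell$ and $\Phi_\ell^T$. For $1\le j\le L$ and with $0^0=1$, let
$$
\beta_j=\Bigl(\frac{\delta L}{j}\Bigr)^j\Bigl(\frac{(1-\delta)L}{L-j}\Bigr)^{L-j},\qquad\text{with }\beta_L=\delta^L.
$$
For $j>\delta L$, this is the Chernoff bound for the probability of at least $j$ successes in $L$ trials with success probability $\delta$.

\begin{theorem}\label{thm:ivp}
Let $\delta L<k<L$. The iteration \eqref{parameters}--\eqref{update}, applied to a rescaling of \eqref{ivp}, gives after $k$ rounds
$$
\max_\ell\|\widehat Y_\ell-Y_\ell\|\le2\sqrt{L+1}\,\beta_k\,\|y_{init}\|.
$$
Conversely, for every algorithm with $k$ rounds there is a problem \eqref{ivp} with $y_{init}\ne0$ and
$$
\|\widehat Y_L-Y_L\|\ge\frac{\beta_{k+1}}{L+1}\,\|y_{init}\|.
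$$
\end{theorem}

\begin{proof}
For $0<r<1$, the variables $x_\ell=r^\ell Y_\ell$ solve the system $x_0=y_{init}$, $x_\ell-r\Phi_\ell x_{\ell-1}=0$. This system satisfies \eqref{assumption} with $r\delta$ and $1-r$ in place of $\delta$ and $\psi$. The error in $x_\ell$ is at most the sum of the norms of the $L+1$ blocks of the residual. By Theorem~\ref{thm:main}, the error in $Y_\ell$ is therefore at most
$$
2\sqrt{L+1}\;r^{-L}\Bigl(\frac{r\delta}{1-(1-\delta)r}\Bigr)^k\|y_{init}\|.
$$
The choice $r=(L-k)/((1-\delta)L)$ gives the upper bound.

For the lower bound, take \eqref{family1} with $a=\delta$ and $y_{init}=u_0$, and apply Lemma~\ref{lem:hide} with $m=0$ and $M=L$. With $j=k+1$, the returned vector $\widehat Y_L$ is orthogonal to $u_j$, whereas
$$
\langle Y_L,u_j\rangle=\binom Lj\delta^j(1-\delta)^{L-j}=\beta_j\binom Lj\Bigl(\frac jL\Bigr)^j\Bigl(1-\frac jL\Bigr)^{L-j}\ge\frac{\beta_j}{L+1}.
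$$
The inequality holds because $j$ is the most likely of the $L+1$ values of a binomial variable with success probability $j/L$.
\end{proof}

For comparison, the classical bound for parareal with a non-expansive coarse propagator is $\binom{L-1}{k}\delta^k$, see \cite{GV}. For small $\delta$ it first grows exponentially in $\delta L$, and falls below one only near $k=e\delta L$. Theorem~\ref{thm:ivp} gains essentially the factor $(1-\delta)^{L-k}$, and shows that only powers of $L$ remain to be gained.

\subsection{Terminal cost problems}
We finally return to the problem of \cite{GKS}, with norm-preserving dynamics:
\begin{equation}\label{terminal}
\min_c\ \frac12\|y(T)-y_{target}\|^2+\frac\alpha2\int_0^T\|c\|^2\,dt,\qquad \dot y=A(t)y+c,\quad A(t)^T=-A(t).
\end{equation}
We take subintervals of equal length $\Delta T$ and exact fine propagators, and assume $\|\Phi_\ell-\Phi_\ell^G\|\le\delta<1$. The lower bound needs a wave packet for \eqref{family2} that travels at speed $\delta$.

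\begin{lemma}\label{lem:packet}
Let $\Phi$ be given by \eqref{family2}, $m=\lceil10\sqrt{\delta L}\,\rceil$ and $M\ge L+m+2$. There are vectors $y_0\ne0$ and $y_L$ with $\|\Phi^Ly_0-y_L\|\le\frac12\|y_0\|$, such that the two components of $y_0$ are fixed linear combinations of the $u_j$ with $|j|\le m$, and those of $y_L$ are linear combinations of the $u_j$ with $j>\delta L-m$.
\end{lemma}

The proof is given in Appendix~\ref{appendix}.

\begin{theorem}\label{thm:terminal}
Let $0<\varepsilon<1$ and $\nu=\log(2\sqrt{L+1}/\varepsilon)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $k\ge\delta L+\sqrt{2\nu\delta L}+2\nu$, then $k$ rounds suffice to compute all $Y_\ell$ and $\Lambda_\ell$ for \eqref{terminal} with errors at most $\varepsilon(\|y_{init}\|+\|y_{target}\|)$. For $y_{target}=0$, the relative error in $Y_L$ is at most $\varepsilon$.
\item If $k\le\delta L-20\sqrt{\delta L}-2$, then for every $\alpha>0$ and every algorithm with $k$ rounds there is a problem \eqref{terminal} with $y_{target}=0$ for which the relative error in $Y_L$ exceeds $1/2$.
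\end{enumerate}
\end{theorem}

\begin{proof}
The matrices $\Phi_\ell$ are orthogonal, and $W_\ell=wI$ with $w=\Delta T/\alpha$. Let
$$
p_\ell=\Phi_\ell\cdots\Phi_1y_{init},\qquad q_\ell=\Phi_{\ell+1}^T\cdots\Phi_L^Ty_{target}.
$$
Substitution into \eqref{matching} shows that the solution is
\begin{equation}\label{explicit}
\Lambda_\ell=\frac{p_\ell-q_\ell}{1+Lw},\qquad Y_\ell=\Bigl(1-\frac{\ell w}{1+Lw}\Bigr)p_\ell+\frac{\ell w}{1+Lw}\,q_\ell.
\end{equation}

For (i), we solve the two initial value problems for $p$ and $q$ at the same time. If $k\ge L$, time stepping is exact. Otherwise we use Theorem~\ref{thm:ivp}. As a function of $j$, $\log(1/\beta_j)$ vanishes with its derivative at $j=\delta L$, and its second derivative is $1/j+1/(L-j)\ge1/k$ for $j\le k$. Hence $\log(1/\beta_k)\ge(k-\delta L)^2/(2k)\ge\nu$. The errors in $p_\ell$ and $q_\ell$ are thus at most $\varepsilon\|y_{init}\|$ and $\varepsilon\|y_{target}\|$, and \eqref{explicit} gives the claim.

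For (ii), we use \eqref{family2} and the vector $y_{init}=y_0$ from Lemma~\ref{lem:packet}, so that $Y_L=\Phi^Ly_0/(1+Lw)$. Let $\Pi$ project both components onto the span of the $u_j$ with $|j|>m+k$. By Lemma~\ref{lem:hide}, we can arrange that $\Pi\widehat Y_L=0$. The assumption on $k$ gives $m+k\le\delta L-m$, so $\Pi y_L=y_L$ and $\|(I-\Pi)\Phi^Ly_0\|\le\frac12\|y_0\|$. Since $\|\Phi^Ly_0\|=\|y_0\|$, we conclude that
$$
\|\widehat Y_L-Y_L\|\ge\|\Pi Y_L\|\ge\tfrac{\sqrt3}{2}\,\|Y_L\|.\qedhere
$$
\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}[leftmargin=*]
\item (Speedup) Time stepping solves \eqref{terminal} in $L$ rounds. For fixed $\delta$ and $L\to\infty$, no algorithm in our class can therefore guarantee a speedup above $(1+o(1))/\delta$, even with a free coarse solver and arbitrarily many processors. In particular, no such algorithm is weakly scalable for \eqref{terminal}.
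\item (Scope) The lower bounds are worst-case statements in high dimension. They do not apply to small systems, such as the Lotka--Volterra example of \cite{GKS}. Nor do they apply to methods that use further access to the differential operator, such as its exponential or its resolvents; see for instance \cite{KT,GWZ}.
\end{enumerate}

\section{Conclusions}\label{Sec5}

We have determined how fast linear optimality systems can be solved in parallel in time from given fine and coarse propagators. Shifting the coarse problem and adding an auxiliary variable makes ParaOpt converge for every coarse propagator, with the factor $\delta/(\delta+\psi)$, and this factor is optimal. For norm-preserving dynamics the objective decides whether scalability is possible. With a tracking term the number of rounds is independent of $L$, whereas with only a terminal cost it is asymptotically $\delta L$, as for the initial value problem.

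Our result for nonlinear problems is local, and the lower bounds are proved for deterministic algorithms only. We have counted rounds of fine solves, so the cost of the shifted coarse problem, and the performance of the method in numerical experiments, remain to be studied.

\appendix

\section{Proof of Lemma~\ref{lem:packet}}\label{appendix}

Equation \eqref{expanded} can be written as
$$
\Phi=I+\delta\,\Sigma\otimes(U-I)+\delta\,\Sigma'\otimes(U+U^T-2I),
$$
where
$$
\Sigma=\begin{pmatrix}-\delta&\kappa\\ \kappa&\delta\end{pmatrix},\qquad
\Sigma'=\begin{pmatrix}\delta&-\kappa\\0&0\end{pmatrix}.
$$
We have $\|\Sigma'\|=1$, and $\Sigma$ has the eigenvalues $\pm1$. Let $\xi$ be a unit vector with $\Sigma\xi=\xi$. The function $\varphi(x)=\max(1-x^2,0)^3$ is twice continuously differentiable, with $|\varphi''|\le6$. For $0\le\ell\le L$, we define
$$
v_\ell=\sum_j\varphi\Bigl(\frac{j-\delta\ell}{m}\Bigr)u_j,\qquad y_\ell=\xi\otimes v_\ell.
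$$
Then $y_0$ and $y_L$ have the required form, and the choice of $M$ ensures that the indices do not wrap around. For $\ell<L$,
$$
\Phi y_\ell-y_{\ell+1}=\xi\otimes\bigl((1-\delta)v_\ell+\delta Uv_\ell-v_{\ell+1}\bigr)+\delta\,\Sigma'\xi\otimes(U+U^T-2I)v_\ell.
$$
The coefficients of $(1-\delta)v_\ell+\delta Uv_\ell-v_{\ell+1}$ are errors of linear interpolation, and are bounded by $3\delta/m^2$. Those of $(U+U^T-2I)v_\ell$ are second differences, and are bounded by $6/m^2$. In each case at most $2m+3\le5m$ coefficients are non-zero, so
$$
\|\Phi y_\ell-y_{\ell+1}\|\le\frac{9\delta\sqrt{5m}}{m^2}.
$$
On the other hand, $\varphi(j/m)\ge27/64$ for the at least $m$ indices with $|j|\le m/2$, which gives $\|y_0\|\ge\frac{27}{64}\sqrt m$. Since $\Phi$ is orthogonal, summing over $\ell$ yields
$$
\|\Phi^Ly_0-y_L\|\le\frac{64\sqrt5}{3}\cdot\frac{\delta L}{m^2}\,\|y_0\|\le\frac12\|y_0\|,
$$
because $m^2\ge100\,\delta L$. \qed

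\end{document}
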